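\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\tet}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[On the topological center of the universal distal group]
{On the topological center of the universal distal group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
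Let $G$ be a $\sig$-compact locally compact group, for instance a countable
discrete group, and let $D=G^\Dcal$ be its universal distal compactification.
We prove that left multiplication by an element of $D$ is Borel measurable only
when this element lies in the canonical image of $G$. Thus the topological
center of $D$ is the image of $G$. This solves, for all these groups, a problem
of Filali which was solved by Glasner for $G=\Z$.
We then show that the answer is different for general discrete groups.
If $F$ is a nontrivial finite perfect group and $\Ga$ is the discrete group
$F^\N$, then every minimal distal $\Ga$-flow is equicontinuous, and the
topological center of $\Ga^\Dcal$ is the whole of $\Ga^\Dcal$, a group of
larger cardinality than $\Ga$.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with a problem of Mahmoud Filali, recorded in \cite{G}:
determine the topological center of the universal distal compactification
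$D=G^\Dcal$ of a group $G$.
(The compact group $D$ is {\it right topological}, which means that all the
maps $R_t:x\mapsto xt$ are continuous. Its {\it topological center} consists of
those $p$ for which $L_p:x\mapsto px$ is continuous as well.)
The topological center always contains the canonical image of $G$, and one asks
whether it contains anything else.

Glasner \cite{G} showed that for a discrete abelian group the topological and
algebraic centers of $D$ agree, and that for $G=\Z$ they reduce to $\Z$. His
proof rests on commutativity and on the generic skew products of \cite{GW}.
Topological centers of the Ellis groups of some particular distal $\Z$-flows
were computed by Jabbari and Vishki \cite{JV} and by Rautio \cite{R}.
Much more is known about the largest semigroup compactification of a locally
compact group. Its topological center is the group itself, by Lau and Pym
\cite{LP}, and the other left multiplications are not even Borel; see \cite{G}
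for discrete groups, Pachl \cite{P} for locally compact groups, and Hindman and
Strauss \cite{HS} for a class of semigroups.

We prove that both of these statements hold for $D$ whenever $G$ is locally
compact and $\sig$-compact (Theorem \ref{A}). No commutativity, amenability or
finite generation is assumed, and the assertion about measurability goes beyond
\cite{G} already for $\Z$. As in \cite{GW} and \cite{G} we use cocycles which
are limits of coboundaries, but here they are given by explicit series, in the
spirit of Furstenberg's lacunary example \cite{F1}. The terms of the series are
almost invariant in the supremum norm, and such functions exist for every group.

One might then expect the same answer for all discrete groups. Theorem \ref{B}
shows that this is false, for a locally finite and residually finite group with
the cardinality of the continuum. So, within ZFC, ``countable'' cannot be
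replaced by any larger bound on the cardinality. We have not been able to decide
whether the center of $\Ga^\Dcal$ is $\Ga$ for every uncountable discrete
{\it abelian} group $\Ga$.

Background on distal flows and on compactifications can be found in \cite{dV}
and \cite{BJM}.

\section{On the center of $G^\Dcal$ for a $\sig$-compact group $G$}

Let $G$ be a locally compact Hausdorff group. A {\it flow} is a compact
Hausdorff space with a jointly continuous action of $G$. Let $D=G^\Dcal$ be the
Gelfand space of the algebra of distal functions on $G$. We use the following
standard facts. The space $D$ is a compact right topological group, whose
identity we denote by $e$. The canonical map $\iota:G\to D$ is a continuous
homomorphism with dense image, and $gx=\iota(g)x$ makes $D$ a minimal distal
flow. For every distal flow $X$ and every $x_0\in X$ there is a unique
homomorphism of flows $D\to X$ sending $e$ to $x_0$. It is written
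$p\mapsto px_0$, and in this way the group $D$ acts on $X$.
We write $\T$ for the unit circle in $\C$.

\begin{thm}\label{A}
Let $G$ be a $\sig$-compact locally compact group and let
$p\in D\setminus\iota(G)$. There are a continuous function $v:D\to\T$ and a
regular Borel probability measure $\nu$ on $D$ such that $v\circ L_p$ is not
$\nu$-measurable. In particular $L_p$ is not Borel measurable.

Consequently the topological center of $D$ is $\iota(G)$, and its algebraic
center is the center of $\iota(G)$. If $G$ is abelian then $\iota$ is injective
and both centers are equal to $\iota(G)$.
\end{thm}

\begin{proof}
We first dispose of the consequences. The statement on the topological center is
immediate from the first assertion. If $q$ is central in $D$ then $L_q=R_q$ is
continuous, so $q\in\iota(G)$. If $q$ is central in $\iota(G)$ then the
continuous maps $L_q$ and $R_q$ agree on a dense set, so $q$ is central in $D$.
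For abelian $G$ the characters, which are distal functions, separate points.

Now fix $p\notin\iota(G)$. Choose compact symmetric sets
$C_1\subset C_2\subset\cdots$ in $G$ which contain the identity and whose
interiors cover $G$. For $f\in C(D)$ put
$$
|f|_j=\sup\{|f(gx)-f(x)|: g\in C_j,\ x\in D\}.
$$

The first lemma is the only place where the assumption on $p$ enters.
(Slowly varying functions of this sort are a familiar reason for a space of
coboundaries not to be closed; compare \cite{Pe}.)

\begin{lem}\label{slow}
For every $j\ge1$ there is a continuous function $a_j:D\to[0,1]$ with
$a_j(e)=0$, $a_j(p)=1$ and $|a_j|_j\le 2^{-j}$.
\end{lem}

\begin{proof}
Let $C=C_j$ and $N=2^j$. As $p$ is not in the compact set $\iota(C^N)$, there is
a continuous $\phi:D\to[0,1]$ which vanishes on this set and has $\phi(p)=1$.
For $0\le l\le N$ let
$$
\phi_l(x)=\max\{\phi(gx): g\in C^l\},
$$
so that $\phi_0=\phi$. These functions are continuous, $\phi_l(e)=0$ and
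$\phi_l(p)=1$. Moreover $\phi_l(gx)\le\phi_{l+1}(x)$ for $g\in C$ and $l<N$.
Hence $a_j=\frac1N\sum_{l=0}^{N-1}\phi_l$ satisfies
$$
a_j(gx)-a_j(x)\le \tfrac1N(\phi_N(x)-\phi_0(x))\le\tfrac1N \qquad (g\in C).
$$
The corresponding lower bound follows because $C$ is symmetric.
\end{proof}

The second lemma gives a meaning to $\exp(i\sum_j f_j)$ for certain series which
need not converge on $D$.

\begin{lem}\label{sum}
Let $f_1,f_2,\dots$ be continuous real functions on $D$ with
$\sum_j|f_j|_j<\infty$. There is a continuous $v:D\to\T$ such that $v(e)=1$ and
\begin{equation}\label{eq-v}
v(gx)=v(x)\exp\Big(i\sum_{j=1}^\infty\big(f_j(gx)-f_j(x)\big)\Big)
\qquad (g\in G,\ x\in D).
\end{equation}
If $t\in D$ and $k\ge0$ are such that $f_j\circ R_t=f_j$ for all $j>k$, then
\begin{equation}\label{eq-const}
x\longmapsto \frac{v(xt)}{v(x)}\,
\exp\Big(-i\sum_{j=1}^k\big(f_j(xt)-f_j(x)\big)\Big)
\end{equation}
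is a constant function on $D$.
\end{lem}

\begin{proof}
The series $c(g,x)=\sum_j(f_j(gx)-f_j(x))$ converges uniformly on each set
$C_m\times D$. So it defines a continuous cocycle, and
$g(x,z)=(gx,z\exp(ic(g,x)))$ is a flow on $D\times\T$. This flow is distal,
being a circle extension of a distal flow. The homomorphism $D\to D\times\T$
which sends $e$ to $(e,1)$ has the form $x\mapsto(x,v(x))$, and its equivariance
is (\ref{eq-v}).

For the last assertion put $h(x)=\sum_{j\le k}(f_j(xt)-f_j(x))$. The hypothesis
gives
$$
c(g,xt)-c(g,x)=h(gx)-h(x).
$$
By (\ref{eq-v}) the continuous function (\ref{eq-const}) is therefore
$G$-invariant. It is constant since $D$ is minimal.
\end{proof}

Fix functions $a_j$ as in Lemma \ref{slow} and consider the subgroup
$$
A=\{t\in D: a_j\circ R_t=a_j \text{ for all } j\}.
$$
Since $R_t$ is continuous and $\iota(G)$ is dense,
\begin{equation}\label{eq-A}
A=\{t\in D: a_j(gt)=a_j(ge)\text{ for all } j \text{ and all } g\in G\}.
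\end{equation}
Thus $A$ is closed. Note that
\begin{equation}\label{eq-01}
a_j(t)=0 \quad\text{and}\quad a_j(pt)=1 \qquad (t\in A,\ j\ge1).
\end{equation}

For $s\in\R$ let $u_s:D\to\T$ be the function which Lemma \ref{sum} associates
with the sequence $(sa_j)$. Taking $k=0$ in that lemma we get
\begin{equation}\label{eq-char}
u_s(xt)=u_s(x)u_s(t)\qquad (x\in D,\ t\in A).
\end{equation}
In particular $u_s$ restricts to a continuous character of $A$.

\begin{lem}\label{onto}
There is an $s\in\R$ with $u_s(A)=\T$.
\end{lem}

\begin{proof}
For $g\in G$ the series $\Phi(g)=\sum_j a_j(ge)$ converges, because $a_j(e)=0$,
and we have $u_s(ge)=\exp(is\Phi(g))$. The function $\Phi\ge0$ is unbounded,
since $ge$ can be taken arbitrarily close to $p$.

In fact $\Phi$ is unbounded on $\{g:ge\in U\}$ for every nonempty open
$U\subset D$. For by minimality finitely many translates $hU$, $h\in G$, cover
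$D$, while for each fixed $h$
$$
\sup_{g\in G}|\Phi(hg)-\Phi(g)|\le\sum_j\|a_j\circ h-a_j\|_\infty<\infty .
$$
Apply this to the open neighborhoods of $e$ given by
$$
U_k=\{x\in D: |a_j(gx)-a_j(ge)|<1/k \text{ for all } j\le k,\ g\in C_k\},
$$
and pick $g_k\in G$ with $g_ke\in U_k$ and $\Phi(g_k)>k$. By (\ref{eq-A}) every
cluster point of the sequence $(g_ke)$ lies in $A$.

For a nonempty open arc $J\subset\T$ and $m\in\N$, the set of those $s$ for
which $\exp(is\Phi(g_k))\in J$ for some $k\ge m$ is open and dense in $\R$,
because $\Phi(g_k)\to\infty$. By Baire's theorem there is an $s$ such that every
point of $\T$ is a cluster point of the sequence $(u_s(g_ke))$. By compactness
each such point is the value of $u_s$ at a cluster point of $(g_ke)$.
\end{proof}

Fix this $s$ and write $u=u_s$. Let $n_j=2^{j^2}$, choose $m_j\ge j$ with
$|s|n_j2^{-m_j}\le2^{-j}$, and define
$$
b_j=u^{n_j}\exp\Big(-isn_j\sum_{l=1}^{m_j}a_l\Big),
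\qquad f_j=(1-a_j)\re b_j .
$$
By (\ref{eq-v}),
$$
\frac{b_j(gx)}{b_j(x)}=\exp\Big(isn_j\sum_{l>m_j}\big(a_l(gx)-a_l(x)\big)\Big).
$$
Hence $|b_j|_j\le2^{-j}$ and $|f_j|_j\le 2\cdot2^{-j}$. Let $v$ be the function
which Lemma \ref{sum} associates with $(f_j)$.

By (\ref{eq-char}) we have $b_j(xt)=b_j(x)u(t)^{n_j}$ for $x\in D$ and $t\in A$,
and clearly $b_j(e)=1$. Together with (\ref{eq-01}) this shows that for $t\in A$
\begin{equation}\label{eq-f}
f_j(t)=\re u(t)^{n_j},\qquad f_j(pt)=0,
\end{equation}
and that $f_j\circ R_t=f_j$ whenever $u(t)^{n_j}=1$.

\begin{prop}\label{psi}
There is a function $\psi:\T\to\T$, not Lebesgue measurable, such that
$$
v(pt)=\psi(u(t))\,v(t)\qquad\text{for all } t\in A.
$$
\end{prop}

\begin{proof}
For $t\in A$ put $w(t)=v(pt)/v(t)$. Suppose that $\tau\in A$ and $k\ge 0$
satisfy $u(\tau)^{n_j}=1$ for all $j>k$. Then the function (\ref{eq-const}),
formed with $\tau$, takes the same value at $x=pt$ and at $x=t$. In view of
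(\ref{eq-f}) this says that
\begin{equation}\label{eq-w}
\frac{w(t\tau)}{w(t)}=
\exp\Big(i\sum_{j=1}^k\re\big[u(t)^{n_j}(1-u(\tau)^{n_j})\big]\Big).
\end{equation}
The case $u(\tau)=1$, $k=0$ shows that $w(t)$ depends only on $u(t)$. Since
$u(A)=\T$, we have $w=\psi\circ u$ for a unique $\psi:\T\to\T$.

Next let $k\ge1$ and choose $\tau\in A$ with $u(\tau)=\om_k=\exp(\pi i/n_k)$.
Then $\om_k^{n_j}=1$ for $j>k$, $\om_k^{n_k}=-1$, and
$|1-\om_k^{n_j}|\le\pi n_j/n_k$ for $j<k$. So (\ref{eq-w}) gives
$$
\frac{\psi(z\om_k)}{\psi(z)}=\exp\big(2i\re z^{n_k}+ir_k(z)\big),
\qquad \sup_{z\in\T}|r_k(z)|\le\pi\sum_{j<k}\frac{n_j}{n_k}\longrightarrow0 .
$$
The map $z\mapsto z^{n_k}$ preserves normalized Lebesgue measure $\lambda$.
Therefore
$$
\lim_{k\to\infty}\int_\T|\psi(z\om_k)-\psi(z)|\,d\lambda(z)
=\int_\T|\exp(2i\re z)-1|\,d\lambda(z)>0 .
$$
If $\psi$ were measurable this limit would be $0$, because $\om_k\to1$ and
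translation is continuous in $L^1(\T)$.
\end{proof}

It remains to lift the nonmeasurability from $\T$ to $D$; we argue as in the
addendum to \cite{G}. The map $u:A\to\T$ is a continuous surjection of compact
spaces. By the Hahn--Banach and Riesz theorems there is a regular probability
measure $\nu$ carried by $A$ with $u_*\nu=\lambda$. Suppose that $v\circ L_p$ is
$\nu$-measurable. Then so is $\psi\circ u$ on $A$. Let $M=\psi^{-1}(B)$, where
$B\subset\T$ is Borel. By regularity there are $\sig$-compact sets
$$
K_0\subset A\cap u^{-1}(M),\qquad K_1\subset A\setminus u^{-1}(M)
$$
with $\nu(K_0\cup K_1)=1$. Their images $u(K_0)\subset M$ and
$u(K_1)\subset\T\setminus M$ are $\sig$-compact and together have full Lebesgue
measure. So $M$ is Lebesgue measurable, for every $B$. This contradicts
Proposition \ref{psi}, and Theorem \ref{A} is proved.
\end{proof}

\begin{cor}\label{metric}
\begin{enumerate}
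\item
With $G$ and $p$ as in Theorem \ref{A}, there is a metrizable minimal distal
flow $X$ on which the map $x\mapsto px$ is not universally measurable.
\item
Every countable discrete group with an infinite Bohr compactification has a
metrizable minimal distal flow which is not equicontinuous.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The map $g\mapsto v\circ g$ is norm continuous and $G$ is $\sig$-compact, so
the translates of $v$ generate a separable $C^*$-subalgebra of $C(D)$. Let
$\pi:D\to X$ be the corresponding metrizable factor and write $v=v_0\circ\pi$.
Then $v(px)=v_0(p\pi(x))$, so the action of $p$ on $X$ is not
$\pi_*\nu$-measurable.

(2) Here $D$ is an infinite homogeneous compact space, hence uncountable, and we
can choose $p\notin\iota(G)$. On an equicontinuous flow every element of $D$
acts continuously, so (1) applies.
\end{proof}

Part (2) covers, for example, $SL_3(\Z)$. In contrast, every ergodic distal
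measure preserving action of a group with property (T) is compact; see
\cite[Corollary 7.2]{IT}.

\section{On the center of $\Ga^\Dcal$ for the discrete group $\Ga=F^\N$}

Let $F$ be a nontrivial finite perfect group, for instance the alternating group
$A_5$. Let $\Ga=F^\N$, with the {\it discrete} topology. This group is locally
finite and residually finite, and its cardinality is $\mathfrak c=2^{\aleph_0}$.
Let $\Om$ be the set of all ultrafilters on $\N$, and let $P=F^\Om$ be the
compact group of all functions $\Om\to F$. Define an injective homomorphism
$$
\tet:\Ga\to P,\qquad \tet(g)(\xi)=\lim_{n\to\xi}g(n).
$$
For $A\subset\N$ let $\Ga_A$ be the normal subgroup of elements supported in
$A$. Finitely many distinct ultrafilters contain pairwise disjoint sets, so
\begin{equation}\label{eq-closure}
\overline{\tet(\Ga_A)}=\{y\in P: y(\xi)=1\text{ whenever }A\notin\xi\}.
\end{equation}
In particular $\tet(\Ga)$ is dense and $P$ is a minimal equicontinuous
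$\Ga$-flow.

\begin{thm}\label{B}
The canonical homomorphism $\Ga^\Dcal\to P$ is an isomorphism. Thus every
minimal distal $\Ga$-flow is equicontinuous, and the topological center of
$\Ga^\Dcal$ is all of $\Ga^\Dcal$. It has cardinality $2^{2^{\mathfrak c}}$, and
so it is not the image of $\Ga$.
\end{thm}

\begin{proof}
We shall use two known theorems.

\begin{itemize}
\item[(I)]
If a homomorphism $X\to Y$ of minimal distal flows is not injective, then $Y$
has a proper minimal group extension. That is, there are a minimal flow $W$ and
a nontrivial compact group $K$, acting freely and continuously on $W$ on the
right by automorphisms, with $W/K=Y$. This is Furstenberg's structure theorem
\cite{F2} in its relative, nonmetric form (\cite{E}, \cite{MW}), combined with
the fact that a minimal almost periodic extension is a factor of a minimal group
extension; see \cite{dV}.
\item[(II)]
The group $\Ga$ is not the union of an increasing sequence of proper subgroups
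(Koppelberg and Tits \cite{KT}; see also \cite{C}).
\end{itemize}

By (I) it is enough to derive a contradiction from the existence of a proper
minimal group extension $\pi:W\to W/K=P$.

Choose a nontrivial continuous representation $\sig:K\to U(d)$. There is a
continuous map $V:W\to U(d)$ with
\begin{equation}\label{eq-V}
V(wk)=V(w)\sig(k)\qquad (w\in W,\ k\in K).
\end{equation}
Indeed, given $w_0\in W$, extend $w_0k\mapsto\sig(k)$ to a continuous matrix
valued function $\phi$ on $W$, and put
$\phi_1(w)=\int_K\phi(wk)\sig(k)^{-1}dk$. Then $\phi_1$ satisfies (\ref{eq-V})
and is invertible over a neighborhood of $\pi(w_0)$. There
$\phi_1(\phi_1^*\phi_1)^{-1/2}$ is unitary and satisfies (\ref{eq-V}). As $P$ is
zero-dimensional, finitely many such maps can be patched along a clopen
partition of $P$. We are going to show that $V$ factors through $\pi$, which is
impossible since $\sig$ is nontrivial.

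For $g\in\Ga$ let $c_g(w)=V(gw)V(w)^{-1}$. Then
$$
c_{gh}(w)=c_g(hw)c_h(w).
$$
By (\ref{eq-V}) each $c_g$ is $K$-invariant, so it can also be regarded as a
continuous function on $P$. Using the operator norm, we set for $A\subset\N$
\begin{align*}
m_A(w)&=\sup_{h\in\Ga_A}\|V(hw)-V(w)\|=\sup_{h\in\Ga_A}\|c_h(w)-I\|,\\
\mu(A)&=\sup_{w\in W}m_A(w),\\
\ell_A(g)&=\sup_{h\in\Ga_A,\,w\in W}\|c_g(hw)-c_g(w)\|,\\
\del(A)&=\sup_{g\in\Ga_A}\ell_A(g).
\end{align*}
The set function $\mu$ is monotone, and it is subadditive because
$\Ga_{A\cup B}=\Ga_A\Ga_B$. Write $[a,b]=a^{-1}b^{-1}ab$. Fix $r$ such that
every element of $F$ is a product of $r$ commutators; the same then holds in
each $\Ga_A$. Put $\eta=1/(4r)$. By a {\it length function} we mean a map
$\ell:\Ga\to[0,\infty)$ with $\ell(g^{-1})=\ell(g)$ and
$\ell(gh)\le\ell(g)+\ell(h)$.

\begin{lem}\label{est}
For every $A\subset\N$, $g\in\Ga$ and $w\in W$ the following hold.
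\begin{enumerate}
\item
$\ell_A$ is a length function, and $\ell_A(g)\le2\mu(A)$.
\item
$m_A(gw)\le m_A(w)+\ell_A(g)$.
\item
If $a,b\in\Ga_A$, then $\|c_{[a,b]}(w)-I\|$ and
$\|c_a(w)c_b(w)-c_b(w)c_a(w)\|$ differ by at most $3\del(A)$.
\item
$m_A(w)\le r\big(\sup_{a,b\in\Ga_A}\|c_a(w)c_b(w)-c_b(w)c_a(w)\|+4\del(A)\big)$.
\item
If $m_A(w)\le\eta$ then $m_A(w)\le8r\del(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the normality of $\Ga_A$ and the identities
\begin{gather*}
c_{gg'}(hw)=c_g\big((g'hg'^{-1})g'w\big)c_{g'}(hw),\qquad
c_{g^{-1}}(w)=c_g(g^{-1}w)^{-1},\\
c_g(hw)=V\big((ghg^{-1})gw\big)V(hw)^{-1}.
\end{gather*}
For (2), let $h\in\Ga_A$ and $h'=g^{-1}hg$, and compare
$V(hgw)=c_g(h'w)V(h'w)$ with $V(gw)=c_g(w)V(w)$.

For $a,b\in\Ga_A$ the cocycle identity gives
\begin{equation}\label{eq-hom}
\|c_{ab}(w)-c_a(w)c_b(w)\|\le\del(A).
\end{equation}
With $h=[a,b]$ we have $c_{ab}(w)=c_{ba}(hw)c_h(w)$, whence
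$\|c_h(w)-I\|=\|c_{ab}(w)-c_{ba}(hw)\|$. Replacing $c_{ba}(hw)$ by $c_{ba}(w)$
changes this by at most $\del(A)$, and two applications of (\ref{eq-hom}) then
give (3).

By (\ref{eq-hom}),
$\|c_{ab}(w)-I\|\le\|c_a(w)-I\|+\|c_b(w)-I\|+\del(A)$. Writing an element of
$\Ga_A$ as a product of $r$ commutators and using (3), we obtain (4).

Finally $\|ST-TS\|\le2\|S-I\|\,\|T-I\|$ for any matrices $S,T$. So (4) yields
$m_A(w)\le2r\,m_A(w)^2+4r\del(A)$, which implies (5).
\end{proof}

The next lemma is a variant of the diagonal argument used for Bergman's property
in \cite{B} and \cite{C}.

\begin{lem}\label{diag}
If $A_1,A_2,\dots$ are pairwise disjoint subsets of $\N$, then
$\ell_{A_k}(g)\to0$ for each $g\in\Ga$, and $\del(A_k)\to0$.
\end{lem}

\begin{proof}
Write $\ell_k=\ell_{A_k}$. The function $c_g$ is a uniform limit of functions on
$P$ which depend on finitely many coordinates, and an ultrafilter contains at
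most one of the sets $A_k$. By (\ref{eq-closure}) it follows that
$\ell_k(g)\to0$.

Suppose that $\del(A_k)\not\to0$. Since each element of $\Ga_{A_k}$ is a product
of $r$ commutators, after passing to a subsequence we find $\ep>0$ and
$a_k,b_k\in\Ga_{A_k}$ with $\ell_k([a_k,b_k])>4\ep$ for all $k$. The sets
$$
S_m=\{g\in\Ga:\ell_k(g)\le\ep\text{ for all }k\ge m\}
$$
cover $\Ga$. Partition $\N$ into infinite sets $I_1,I_2,\dots$ and put
$B_m=\bigcup_{k\in I_m}A_k$. For some $m$, every function $B_m\to F$ is the
restriction of an element of $S_m$. Otherwise we could choose a counterexample
on each of the disjoint sets $B_m$, and a common extension of these would lie in
no $S_m$.

Fix such an $m$, and let $b\in\Ga_{B_m}$ agree with $b_k$ on $A_k$ for every
$k\in I_m$. Choose $k\in I_m$ so large that $k\ge m$ and $\ell_k(b)\le\ep$. Then
choose $a\in S_m$ which agrees with $a_k$ on $B_m$. Coordinate by coordinate,
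$[a,b]=[a_k,b_k]$. Hence $\ell_k([a_k,b_k])\le2\ell_k(a)+2\ell_k(b)\le4\ep$, a
contradiction.
\end{proof}

\begin{prop}\label{exh}
If $A_1,A_2,\dots$ are pairwise disjoint subsets of $\N$, then $\mu(A_k)\to0$.
\end{prop}

\begin{proof}
Consider the closed sets $Z_k=\{w\in W:m_{A_k}(w)\le\eta/2\}$. By Lemmas
\ref{diag} and \ref{est}(5), for all large $k$ the inequality
$m_{A_k}(w)\le\eta$ already implies $w\in Z_k$. For such $k$, Lemma \ref{est}(2)
shows that $gZ_k=Z_k$ whenever $\ell_{A_k}(g)\le\eta/2$. Therefore the subgroups
$$
H_m=\{g\in\Ga: gZ_k=Z_k\text{ for all }k\ge m\}
$$
increase to $\Ga$, and by (II) one of them is $\Ga$. As $W$ is minimal, for each
large $k$ either $Z_k=W$ or $Z_k=\emptyset$. In the first case
$\mu(A_k)\le8r\del(A_k)$. So it suffices to show that the second case occurs
only finitely often.

If not, pass to a subsequence along which $Z_k=\emptyset$, and fix $w\in W$.
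By Lemma \ref{est}(4), and after passing to a further subsequence, there are
$a_k,b_k\in\Ga_{A_k}$ such that
$$
c_{a_k}(w)\to S,\qquad c_{b_k}(w)\to T,\qquad ST\ne TS .
$$
But $a_{2k}$ and $b_{2k+1}$ commute, so Lemma \ref{est}(3) gives
$$
\|c_{a_{2k}}(w)c_{b_{2k+1}}(w)-c_{b_{2k+1}}(w)c_{a_{2k}}(w)\|
\le3\del(A_{2k}\cup A_{2k+1}).
$$
The right side tends to $0$ by Lemma \ref{diag}. Thus $ST=TS$, a contradiction.
\end{proof}

\begin{lem}\label{atoms}
For each $\ep>0$ there is a finite set $E\subset\Om$ with the following
property: for every nonempty finite $B\subset\Om\setminus E$ there is a set
$U\subset\N$ which belongs to all the ultrafilters in $B$ and has $\mu(U)<\ep$.
\end{lem}

\begin{proof}
Otherwise there are pairwise disjoint nonempty finite sets
$B_1,B_2,\ldots\subset\Om$ such that $\mu(U)\ge\ep$ for every $U$ in the filter
$\Fcal_k=\bigcap_{\xi\in B_k}\xi$. For each $k$ there is a $U_k\in\Fcal_k$ with
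$$
\mu(U_k\setminus U)<2^{-k-1}\ep\qquad\text{for all }U\in\Fcal_k .
$$
Indeed, if there were none, the successive differences of a suitable decreasing
sequence in $\Fcal_k$ would violate Proposition \ref{exh}.

For $j<k$ choose $U_{jk}\in\Fcal_j$ whose complement is in $\Fcal_k$. The sets
$A_k=U_k\setminus\bigcup_{j<k}U_j$ are pairwise disjoint, and
$$
U_k\setminus\bigcup_{j<k}U_{jk}\ \subset\
A_k\cup\bigcup_{j<k}(U_j\setminus U_{jk}).
$$
The set on the left belongs to $\Fcal_k$. Hence $\ep\le\mu(A_k)+\ep/2$ for all
$k$, contrary to Proposition \ref{exh}.
\end{proof}

We can now finish. Let $0<\ep\le\eta/(16r+1)$, let $E$ be given by Lemma
\ref{atoms}, and put
$$
P_E=\{y\in P:y(\xi)=1\text{ for all }\xi\in E\}.
$$
By (\ref{eq-closure}), each finitely supported $y'\in P_E$ lies in
$\overline{\tet(\Ga_U)}$ for some $U$ with $\mu(U)<\ep$. So by Lemma
\ref{est}(1),
$$
\|c_g(y'y)-c_g(y)\|\le2\ep\qquad(g\in\Ga,\ y\in P).
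$$
The finitely supported elements are dense in $P_E$, so this inequality holds for
all $y'\in P_E$.

Let $A\subset\N$ belong to no member of $E$. For every $A'\subset A$ we have
$\tet(\Ga_{A'})\subset P_E$, and hence $\del(A')\le2\ep$. By Lemma \ref{est}(5),
\begin{equation}\label{eq-gap}
\mu(A')\le\eta\quad\Longrightarrow\quad\mu(A')\le16r\ep
\qquad(A'\subset A).
\end{equation}
An ultrafilter containing $A$ is not in $E$, so it contains a set $U$ with
$\mu(U)<\ep$. By the compactness of $\beta\N$, the set $A$ is therefore a finite
union of sets on which $\mu<\ep$. Adjoin these sets one at a time, using
(\ref{eq-gap}) and the inequality $16r\ep+\ep\le\eta$ at each step. We conclude
that $\mu(A)\le16r\ep$.

If $\tet(h)\in P_E$ then the support of $h$ is such a set $A$. Choosing
$w_0\in\pi^{-1}(1)$, we obtain
$$
\|V(g'w_0)-V(gw_0)\|\le16r\ep
\qquad\text{whenever }\tet(g'g^{-1})\in P_E .
$$
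As $\ep$ is arbitrarily small, $\tet(g)\mapsto V(gw_0)$ is uniformly continuous
on the dense subgroup $\tet(\Ga)$ of $P$. It extends to a continuous map $V_0$
on $P$. The maps $V$ and $V_0\circ\pi$ agree on the dense orbit of $w_0$, so
$V=V_0\circ\pi$. This is the required contradiction.

Thus $\Ga^\Dcal=P$ is a compact topological group. Every minimal distal flow is
a factor of it and hence equicontinuous, and all its left multiplications are
continuous. Its cardinality is $2^{2^{\mathfrak c}}$ since
$|\Om|=2^{\mathfrak c}$. The proof of Theorem \ref{B} is complete.
\end{proof}

\begin{rem}
Taking $F=SL_2(\mathbb F_5)$, we see that the algebraic center of $\Ga^\Dcal$,
which is then $\{\pm1\}^\Om$, need not lie in the image of $\Ga$ either.
Perfectness cannot be omitted from Theorem \ref{B}. If a finite group $F$ is not
perfect then $F^\N$ maps onto a countably infinite abelian group, and by
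Corollary \ref{metric} it has a minimal distal flow which is not equicontinuous.
\end{rem}

\end{document}
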